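\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remarks}{Extended Remarks}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\vol}{vol}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title[Divisors of shifted sums of two squares]
{Counting Divisors of Shifted Sums of Two Squares by Reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the asymptotic formula of Kuan, Lowry-Duda,
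and Walker for $\sum_{m^2+n^2+h\le X}\sigma_{1-2w}(m^2+n^2+h)$, where
$0<\Re w<1$. It uses neither spectral theory nor Kloosterman sums. The
cancellation comes from a sign-reversing reflection, which is available
because the character modulo $4$ is odd. For the divisor function the error
term is $O(X^{2/3+\epsilon})$, which they obtained under a spectral fourth
moment conjecture.
\end{abstract}

\maketitle

\section{Introduction}

Let $h$ be a fixed positive integer, let $\sigma_\nu(n)=\sum_{d\mid n}d^\nu$,
and let $\tau=\sigma_0$. Hooley~\cite{Hooley} proved an asymptotic formula for
$\sum_{n\le X}\tau(n^2+h)$ with error $O(X^{8/9+\epsilon})$, and
Bykovskii~\cite{Bykovskii} used spectral theory to lower the exponent to
$\frac23$. Kuan, Lowry-Duda, and Walker~\cite{KLW} took up the two-variable sum
\[
  S(X)=\sum_{m^2+n^2+h\le X}\sigma_{1-2w}(m^2+n^2+h)
      =\sum_{h\le n\le X}r_2(n-h)\,\sigma_{1-2w}(n),
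\]
where $r_2$ counts representations as a sum of two squares and
$u=\Re w\in(0,1)$. For $u\ge\frac12$, their main result
\cite[Theorem~1.1]{KLW} is an asymptotic formula with error
\begin{equation}\label{eq:old}
  O\big(X^{\frac{3}{2u+3}+\epsilon}\big).
\end{equation}
Under a conjecture on fourth moments of $L$-functions of weight $1$ Maass
forms, they improve this \cite[Theorem~1.4]{KLW} to
\begin{equation}\label{eq:conditional}
  O\big(X^{\frac{1+2u}{1+4u}+\epsilon}\big).
\end{equation}
For $u<\frac12$, each exponent is $1-2u$ plus its value at $1-u$. Their proof
continues a shifted Dirichlet series by means of a regularized spectral
expansion, and it bounds the discrete spectrum with the Kuznetsov formula and
a spectral large sieve.

The purpose of this paper is to reach both estimates by elementary means. Write
$e(x)=e^{2\pi ix}$ and $G(t,q)=\sum_{x\bmod q}e(tx^2/q)$, and define the
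singular series
\[
  \fS(s)=\sum_{q\ge1}\frac{B(q)}{q^s},\qquad
  B(q)=\frac1{q^2}\sum_{\substack{t\bmod q\\(t,q)=1}}G(t,q)^2e(th/q).
\]
It converges absolutely for $\Re s>0$ (see \S\ref{sec:main-term}). Put
$Z(s)=\zeta(s)\fS(s)$, and let $\gamma_0$ be Euler's constant.

\begin{theorem}\label{thm:main}
Fix $h\ge1$, $\epsilon>0$, and $w\in\mathbb C$ with $u=\Re w\in(0,1)$. Set
\[
  \lambda(u)=\begin{cases}(5-2u)/6,& u\ge\frac12,\\
                          (9-10u)/6,& u\le\frac12.\end{cases}
\]
If $w\ne\frac12$, then
\[
  S(X)=\pi Z(2w)X+\pi Z(2-2w)\frac{X^{2-2w}}{2-2w}
       +O_{h,w,\epsilon}\big(X^{\lambda(u)+\epsilon}\big).
\]
If $w=\frac12$, then
\[
  S(X)=\pi\fS(1)X\log X+\pi\big((2\gamma_0-1)\fS(1)+2\fS'(1)\big)X
       +O_{h,\epsilon}\big(X^{\frac23+\epsilon}\big).
\]
\end{theorem}

For $\frac12\le u<1$ we have
\[
  \frac{5-2u}{6}\le\frac{1+2u}{1+4u}\le\frac{3}{2u+3},
\]
since these inequalities reduce to $(2u-1)(4u-1)\ge0$ and $u(1-u)\ge0$. Also
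$\lambda(u)=1-2u+\lambda(1-u)$. In Appendix~\ref{app} we rewrite the main terms
in the notation of~\cite{KLW}, where one Eisenstein series has to be
renormalized. We therefore obtain the following.

\begin{corollary}
The asymptotic formulas of \cite[Theorems~1.1 and~1.4]{KLW} hold
unconditionally throughout $0<\Re w<1$.
\end{corollary}

Opening both $r_2$ and $\sigma_{1-2w}$ turns $S(X)$ into a sum over integer
matrices with $ad-bc=h$, weighted by the odd character
$\chi=(\frac{-4}{\cdot})$. A smoothed piece of this sum is a combination of
values of $P(g)=\sum_{\gamma\in\Gamma(4)}f(\gamma g)$, where $f(-g)=-f(g)$.
The mean square of $P$ unfolds into the correlations
$\int f(g)\overline{f(\gamma g)}\,dg$. We integrate over determinants $h$ and
$-h$ together. For each large $\gamma$ there is then a reflection which nearly
fixes $g$ and nearly negates $\gamma g$, so the integrand nearly cancels
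against its mirror image. What remains can be summed trivially.

\begin{remarks}\
\begin{enumerate}
\item Beyond the reflection, the proof needs only the divisor bound, Poisson
summation in one variable, Cauchy--Schwarz, and the invariance of Haar measure.
The main term also uses quadratic Gauss sums and the continuation of
$\zeta(s)$. No result of~\cite{KLW} is used. We do not prove their fourth moment
conjecture or the continuation of their Dirichlet series.

\item The exponent $\frac23$ is the one that spectral theory gives for
$\sum\tau(n)\tau(n+h)$ \cite{DI,Motohashi} and for $\sum r_2(n)r_2(n+h)$
\cite{Chamizo,AH}. Cowan~\cite{Cowan} treats generalized divisor functions
twisted by even characters, also spectrally. Our argument depends on oddness
and does not apply to $\sum\tau(n)\tau(n+h)$.

\item The closest method is that of Grimmelt and Merikoski~\cite{GM}, who build
on Bruggeman and Motohashi~\cite{BM}. They view a determinant equation as a
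Poincar\'e series on $\SL_2(\mathbb R)$, and use Cauchy--Schwarz to split off a
count of matrices near the identity. We follow them in both respects. They
bound the other factor with the spectral large sieve, and
Proposition~\ref{prop:mean-square} replaces this step. That proposition can be
seen as a concrete form of the classical fact that $\SL_2(\mathbb R)$ has no
odd complementary series~\cite{Bargmann}. We have not found its proof by
reflection in the literature.

\item The passage from mean squares to point values is the standard Sobolev
argument, in the form used by Gallagher~\cite{Gallagher}. Smoothed versions of
the hyperbola method are also standard; see for example~\cite{Meurman}.
\end{enumerate}
\end{remarks}

\section*{Outline of Paper}

Section~\ref{sec:matrices} introduces the smoothed sums and writes them in
terms of $P$. Section~\ref{sec:mean-square} contains the reflection argument,
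and section~\ref{sec:pointwise} deduces a pointwise bound. The main term is
computed in section~\ref{sec:main-term}, and Theorem~\ref{thm:main} is proved in
section~\ref{sec:sharp}. The appendix serves only to compare constants.

\section{Expressing \texorpdfstring{$S(X)$}{S(X)} through integer matrices}
\label{sec:matrices}

Implied constants may depend on $h$, $w$, $\epsilon$, and fixed cutoff
functions. We assume that $X\ge4h$, and we write
\[
  \alpha=2w-1,\qquad \beta=\Re\alpha\in(-1,1),\qquad Y=\max(1,X^{-\beta}).
\]
In this notation $X^{\lambda(u)}=YX^{\frac23-\frac{|\beta|}6}$.

Fix a smooth non-increasing function $\omega$ on $(0,\infty)$ with
$\omega(t)+\omega(1/t)=1$ and $\omega(t)=0$ for $t\ge2$. Pairing complementary
divisors, and recalling that $r_2(m)=4\sum_{c\mid m}\chi(c)$, we have for
$m,n\ge1$
\begin{align}
  r_2(m)&=4\sum_{bc=m}\big(\chi(b)+\chi(c)\big)\,\omega(c/\sqrt m),
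  \label{eq:r2}\\
  \sigma_{-\alpha}(n)&=\sum_{a\mid n}v(a,n),\qquad
  v(a,n)=\big(a^{-\alpha}+(n/a)^{-\alpha}\big)\,\omega(a/\sqrt n).\notag
\end{align}
Note that $v(a,n)\ll Ya^{-|\beta|}$ when $n\asymp X$. For $a,c\ge1$ and
$n\in\mathbb Z$, let
\[
  K_{a,c}(n)=\begin{cases}
    \chi\big(\frac{n-h}{c}\big)+\chi(c)& \text{if } a\mid n\text{ and }c\mid n-h,\\
    0&\text{otherwise.}\end{cases}
\]
Then for $n>h$,
\begin{equation}\label{eq:opened}
  r_2(n-h)\sigma_{-\alpha}(n)
  =4\sum_{a,c\ge1}K_{a,c}(n)\,v(a,n)\,\omega\big(c/\sqrt{n-h}\big).
\end{equation}

We will cut this sum into smooth pieces. Let $1\le A,C\le4\sqrt X$ and
$1\le H\le X$, and let $J\subset[X/2,X]$ be an interval of length at most $2H$.
Call a smooth function $W(a,c,n)$ on $\mathbb R^3$ \emph{admissible} if it is
supported in $[A/2,2A]\times[C/2,2C]\times J$ and
\[
  \partial_a^i\partial_c^j\partial_n^k W\ll_{i,j,k}A^{-i}C^{-j}H^{-k}
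  \qquad(i,j,k\ge0).
\]
Our estimates depend on $W$ only through these bounds. Put
\[
  \Sigma(W)=\sum_{a,c\ge1}\sum_nK_{a,c}(n)W(a,c,n).
\]

Let $\cM=\cM^+\cup\cM^-$, where $\cM^\pm$ is the set of real matrices
$g=\smat abcd$ of determinant $\pm h$. Define $n(g)=\max(ad,bc)$, so that
$n(g)=ad$ on $\cM^+$ and $n(g)=bc$ on $\cM^-$. Where $ac\ne0$, the triple
$(a,c,n)$ gives coordinates on each of $\cM^\pm$, and we use the measure
\[
  dg=\frac{da\,dc\,dn}{|ac|}.
\]
This is Lebesgue measure on $\mathbb R^4$ divided by $d(\det g)$. It is
therefore invariant under multiplication, on either side, by real matrices of
determinant $\pm1$.

Let $\Gamma$ be the group of matrices in $\SL_2(\mathbb Z)$ congruent to the
identity modulo $4$. For $g\in\cM$, write $W(g)=W(a,c,n(g))$ and define
\[
  f_W(g)=W(g)-W(-g),\qquad P_W(g)=\sum_{\gamma\in\Gamma}f_W(\gamma g).
\]

\begin{lemma}\label{lem:orbits}
There is a finite set $\mathcal R$ of integer matrices of determinant $h$,
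depending only on $h$, such that $|\Sigma(W)|\le\sum_{g_0\in\mathcal R}|P_W(g_0)|$.
\end{lemma}

\begin{proof}
Let $\kappa(g)=\chi(b)+\chi(c)$. Taking $d=n/a$ and $b=(n-h)/c$ shows that
$\Sigma(W)=\sum_g\kappa(g)W(g)$, summed over integer matrices of determinant
$h$. As $\kappa(-g)=-\kappa(g)$, this equals $\frac12\sum_g\kappa(g)f_W(g)$.
The function $\kappa$ is left $\Gamma$-invariant and $|\kappa|\le2$. By Hermite
normal form there are finitely many $\Gamma$-orbits, and we take $\mathcal R$
to be a set of representatives.
\end{proof}

\section{A Mean Square Bound}\label{sec:mean-square}

This section is devoted to the following estimate.

\begin{proposition}\label{prop:mean-square}
For admissible $W$, we have
\[
  \int_{\Gamma\backslash\cM}|P_W(g)|^2\,dg\ll HX^\epsilon\Big(1+\frac H{AC}\Big).
\]
\end{proposition}

Write $f=f_W$. Unfolding shows that the integral is
$\sum_{\gamma\in\Gamma}I(\gamma)$, where
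\[
  I(\gamma)=\int_{\cM}F(g)\,dg,\qquad F(g)=f(g)\overline{f(\gamma g)}.
\]
Wherever $f\ne0$ we have $a/c>0$, $n(g)\in J$, and
\begin{equation}\label{eq:sizes}
  |a|\asymp A,\qquad |b|\asymp X/C,\qquad |c|\asymp C,\qquad |d|\asymp X/A.
\end{equation}
This set has measure $O(H)$, so $I(\gamma)\ll H$ trivially.

\begin{lemma}\label{lem:reflection}
Let $\gamma=\smat pqrs\in\Gamma$ and $L=\max(|p|,|s|)$. Then
$I(\gamma)\ll H/L^2$.
\end{lemma}

\begin{proof}
By the trivial bound, we may assume that $L$ exceeds a large constant. We may
also assume that the set $E=\{g:F(g)\ne0\}$ is nonempty. Take $g\in E$, write
$\gamma g=\smat{a'}{b'}{c'}{d'}$, and put $x=a/c$ and $x'=a'/c'$. Both are
positive. We have
\[
  a'=pa+qc,\quad c'=ra+sc,\quad a=sa'-qc',\quad c=-ra'+pc'.
\]
Divide these by $a$, $c$, $a'$, $c'$ respectively. By~\eqref{eq:sizes} for $g$
and $\gamma g$, we get
\begin{equation}\label{eq:four}
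\begin{aligned}
  q/x&=-p+O(1),&\qquad rx&=-s+O(1),\\
  q/x'&=s+O(1),& rx'&=p+O(1).
\end{aligned}
\end{equation}
Since $x\asymp x'$ and $L$ is large, it follows that $|p|\asymp|s|\asymp L$.
It also follows that $p$ and $r$ have one sign while $q$ and $s$ have the
other. We may thus define
\[
  \xi=\sqrt{\frac{qs}{pr}},\qquad \xi'=\sqrt{\frac{pq}{rs}},
\]
which depend only on $\gamma$. Taking the quotient of the two relations in each
row of~\eqref{eq:four} gives
\begin{equation}\label{eq:close}
  x=\xi\big(1+O(1/L)\big),\qquad x'=\xi'\big(1+O(1/L)\big).
\end{equation}
The first of these confines $\log(a/c)$ to an interval of length $O(1/L)$.
Hence $\vol(E)\ll H/L$.

Now consider the reflections
\[
  R=\mat0{\xi}{1/\xi}0,\qquad R'=\mat0{\xi'}{1/\xi'}0 .
\]
The signs above give $\xi\xi'=-q/r$ and $\xi/\xi'=-s/p$, and so
\begin{equation}\label{eq:anticommute}
  \gamma R=\mat{q/\xi}{p\xi}{s/\xi}{r\xi}
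  =-\mat{r\xi'}{s\xi'}{p/\xi'}{q/\xi'}=-R'\gamma .
\end{equation}
Left multiplication by $R$ interchanges $ad$ and $bc$, so it preserves $n(g)$
exactly. It sends $(a,c)$ to $(a\xi/x,\,cx/\xi)$. By~\eqref{eq:close} and the
bounds for $\partial_aW$ and $\partial_cW$, we have for $g\in E$
\[
  f(Rg)=f(g)+O(1/L),\qquad\text{and likewise}\qquad
  f(R'\gamma g)=f(\gamma g)+O(1/L).
\]
Since $f$ is odd, \eqref{eq:anticommute} gives $f(\gamma Rg)=-f(R'\gamma g)$.
Therefore
\[
  F(g)+F(Rg)\ll1/L\qquad(g\in E).
\]
As $R^2=1$, the left side is invariant under $g\mapsto Rg$. So the same bound
holds on $RE$, and outside $E\cup RE$ the left side vanishes. Finally, $R$
preserves $dg$, whence
\[
  2I(\gamma)=\int_{\cM}\big(F(g)+F(Rg)\big)\,dg\ll\frac{\vol(E)}{L}\ll\frac H{L^2}.
  \qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:mean-square}]
Suppose that $I(\gamma)\ne0$. Choose $g$ with $F(g)\ne0$, and keep the notation
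of the lemma. From $\gamma=(\gamma g)g^{-1}$ we find $\pm hp=a'd-b'c$ and
$\pm hs=d'a-c'b$. Thus $L\ll X$ by~\eqref{eq:sizes}.

If $qr\ne0$, then $p$ and $s$ determine $q$ and $r$ up to $O(X^\epsilon)$
choices, because $qr=ps-1$. By Lemma~\ref{lem:reflection}, these $\gamma$
contribute
\[
  \ll HX^\epsilon\sum_{0<|p|,|s|\ll X}\max(|p|,|s|)^{-2}\ll HX^{2\epsilon}.
\]

If $qr=0$, then $p=s=1$. When $r=0$ we have $n(\gamma g)-n(g)=qcd$, and when
$q=0$ we have $n(\gamma g)-n(g)=rab$. This difference is $O(H)$, while both
$|cd|\asymp CX/A$ and $|ab|\asymp AX/C$ are $\gg AC$. So there are $O(1+H/(AC))$
such $\gamma$, and each contributes $O(H)$.
\end{proof}

\section{Pointwise Bounds}\label{sec:pointwise}

We now compare $P_W(g_0)$ with its average over a box on which it varies slowly.

\begin{proposition}\label{prop:pointwise}
For admissible $W$, we have
\[
  \Sigma(W)\ll \frac{X^{1+\epsilon}}{\sqrt H}\Big(1+\frac H{AC}\Big).
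\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:orbits}, it suffices to bound $P_W(g_0)$ for an integer matrix
$g_0\in\cM^+$. Let $\delta_1=H/(AC)$ and $\delta_2=HAC/X^2$, so that
$\delta_1\delta_2=(H/X)^2\le1$ and $\delta_2\ll1$. Put
\[
  \rho_1(t)=\mat1{\delta_1t}01,\qquad \rho_2(t)=\mat10{\delta_2t}1,\qquad
  \rho_3(t)=\mat{e^t}00{e^{-t}}.
\]
For $g\in\cM^+$ we have $\frac{d}{dt}W(g\rho_j(t))=(D_jW)(g\rho_j(t))$, where
\[
  D_1=\delta_1ac\,\partial_n,\qquad
  D_2=\delta_2(b\,\partial_a+d\,\partial_c+bd\,\partial_n),\qquad
  D_3=a\,\partial_a+c\,\partial_c,
\]
with $b=(n-h)/c$ and $d=n/a$. By~\eqref{eq:sizes} and $H\le X$, each $D_jW$ is
again admissible. The inequality $|\phi(0)|\le\int_0^1(|\phi|+|\phi'|)\,dt$ gives
\[
  |P_W(g)|\le\int_0^1\big(|P_W|+|P_{D_jW}|\big)(g\rho_j(t))\,dt .
\]
Apply this for $j=1,2,3$ in turn, and then apply Cauchy--Schwarz. We obtain
\[
  |P_W(g_0)|^2\ll\sum_{W'}\int_{[0,1]^3}|P_{W'}(g_0\rho(\mathbf t))|^2\,d\mathbf t,
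\]
where $W'$ runs over eight admissible functions and
\[
  \rho(\mathbf t)=\rho_1(t_1)\rho_2(t_2)\rho_3(t_3)
  =\mat{(1+\delta_1\delta_2t_1t_2)e^{t_3}}{\delta_1t_1e^{-t_3}}
       {\delta_2t_2e^{t_3}}{e^{-t_3}}.
\]
The map $\rho$ is injective. Haar measure on $\SL_2(\mathbb R)$ is
$dx_{12}\,dx_{21}\,dx_{22}/|x_{22}|$, which in these coordinates is
$\delta_1\delta_2\,d\mathbf t$. With $U=g_0\,\rho([0,1]^3)$, we therefore have
\begin{equation}\label{eq:sobolev}
  |P_W(g_0)|^2\ll\frac{X^2}{H^2}\sum_{W'}\int_U|P_{W'}(g)|^2\,dg .
\end{equation}

If $\gamma\in\Gamma$ and $\gamma U$ meets $U$, then
\[
  g_0^{-1}\gamma g_0=\rho(\mathbf t')\rho(\mathbf t)^{-1}
  =\mat{O(1)}{O(\delta_1)}{O(\delta_2)}{O(1)}
\]
for some $\mathbf t,\mathbf t'\in[0,1]^3$. The entries of this matrix lie in
$h^{-1}\mathbb Z$, so there are $O(1+\delta_1)$ possibilities for $\gamma$.
Thus $U$ covers each point of $\Gamma\backslash\cM$ at most $O(1+\delta_1)$
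times. By Proposition~\ref{prop:mean-square}, each integral
in~\eqref{eq:sobolev} is $O(HX^\epsilon(1+\delta_1)^2)$, and the result follows.
\end{proof}

\section{Evaluation of the Main Term}\label{sec:main-term}

Let $\eta(a)$ be the number of solutions of $x^2+y^2+h\equiv0\pmod a$. Detecting
this congruence with additive characters gives $\eta(a)/a=\sum_{q\mid a}B(q)$,
and hence
\begin{equation}\label{eq:Z}
  Z(s)=\sum_{a\ge1}\eta(a)a^{-1-s}\qquad(\Re s>1).
\end{equation}
For $(t,q)=1$, the classical value of $G(t,q)^2$ is $q\chi(q)$, $0$, or
$2q\,e(t/4)$, according as $q$ is odd, $q\equiv2\pmod4$, or $4\mid q$. So
$qB(q)$ is $\chi(q)c_q(h)$, $0$, or $2c_q(h+q/4)$, where $c_q(m)$ is the
Ramanujan sum. Since $|c_q(m)|\le(q,m)$ and $(q,h+q/4)\mid4h$, we have
$B(q)\ll1/q$. Thus $\fS(s)$ converges absolutely for $\Re s>0$.

\subsection{Local densities}

The function $K_{a,c}$ has period $4ac$. It vanishes unless $(a,c)\mid h$, so it
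is supported on at most $4h$ residue classes modulo $4ac$. Let $\mu(a,c)$ be its
mean value.

\begin{lemma}\label{lem:density}
Let $y>0$, and let $V$ be a function of total variation $O(1)$ on $(0,\infty)$
which vanishes on $(0,y)$. Then
\begin{equation}\label{eq:tail}
  \sum_{c\ge1}\mu(a,c)V(c)\ll\frac{\tau(a)}{ay}.
\end{equation}
Moreover, $4\sum_{c\ge1}\mu(a,c)=\pi\eta(a)/a^2$.
\end{lemma}

\begin{proof}
Suppose that $k=(a,c)$ divides $h$, and write $a=ka_1$, $c=kc_1$, $h=kh_1$. The
relevant integers $n$ are $h+bc$ with $bc_1\equiv-h_1\pmod{a_1}$, and they have
density $k/(ac)$. If $4\nmid a_1$, then $\chi(b)$ has mean zero on this
progression. If $4\mid a_1$, then $c_1$ is odd and $\chi(b)=\chi(-h_1)\chi(c_1)$.
Hence
\[
  c\,\mu(a,c)=\frac ka\big(\chi(k)+\mathbf 1_{4\mid a_1}\chi(-h_1)\big)\chi(c_1).
\]
For each $k\mid(a,h)$, M\"obius inversion shows that the partial sums of
$\chi(c_1)$ over $(c_1,a_1)=1$ are $O(\tau(a))$. So the partial sums of
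$c\,\mu(a,c)$ are $O(\tau(a)/a)$, and~\eqref{eq:tail} follows by partial
summation.

For the last claim, fix $a$ and let $x\to\infty$. The sums of
$K_{a,c}(n)-\mu(a,c)$ over intervals are $O(1)$, uniformly in $c$.
By~\eqref{eq:r2}, partial summation, and~\eqref{eq:tail},
\begin{align*}
  \sum_{\substack{h<n\le x\\a\mid n}}r_2(n-h)
  &=4\int_h^x\sum_{c\ge1}\mu(a,c)\,\omega\big(c/\sqrt{t-h}\big)\,dt+O(\sqrt x)\\
  &=4x\sum_{c\ge1}\mu(a,c)+O_a(\sqrt x).
\end{align*}
The left side counts the lattice points of a disc in $\eta(a)$ residue classes
modulo $a$, so it is also $\pi\eta(a)x/a^2+o(x)$.
\end{proof}

\subsection{Summing the densities}

Replacing $K_{a,c}$ by its mean in~\eqref{eq:opened} produces
\[
  M(x)=4\sum_{a,c\ge1}\mu(a,c)\,v(a,x)\,\omega\big(c/\sqrt{x-h}\big).
\]

\begin{proposition}\label{prop:main-term}
For $X/2\le x\le X$ we have $M(x)=M_0(x)+O(YX^{-\frac12+\epsilon})$, where
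\[
  M_0(x)=\begin{cases}
    \pi Z(1+\alpha)+\pi Z(1-\alpha)x^{-\alpha},&\alpha\ne0,\\
    \pi\fS(1)(\log x+2\gamma_0)+2\pi\fS'(1),&\alpha=0.
  \end{cases}
\]
\end{proposition}

\begin{proof}
Lemma~\ref{lem:density}, with $V(c)=1-\omega(c/\sqrt{x-h})$, shows that
\[
  M(x)=\pi T(\alpha)+\pi x^{-\alpha}T(-\alpha)+O(YX^{-\frac12+\epsilon}),\qquad
  T(\alpha)=\sum_{a\ge1}\frac{\eta(a)}{a^{2+\alpha}}\,\omega(a/\sqrt x).
\]
The Mellin transform of $\omega$ is
$\widetilde\omega(s)=-s^{-1}\int_0^\infty\omega'(t)t^s\,dt$. It decays rapidly in
vertical strips, and its only pole is at $s=0$, with residue $1$. It is an odd
function, because $t\omega'(t)$ is invariant under $t\mapsto1/t$.
By~\eqref{eq:Z},
\[
  T(\alpha)=\frac1{2\pi i}\int_{(2)}Z(1+\alpha+s)\,\widetilde\omega(s)\,x^{s/2}\,ds .
\]
Move the contour to $\Re s=-1-\beta+\epsilon$, where $\epsilon<1-|\beta|$. For
$\alpha\ne0$ this gives
\[
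  T(\alpha)=Z(1+\alpha)+\fS(1)\,\widetilde\omega(-\alpha)\,x^{-\alpha/2}
  +O\big(x^{-\frac{1+\beta}2+\epsilon}\big).
\]
The middle terms cancel in $T(\alpha)+x^{-\alpha}T(-\alpha)$, since
$\widetilde\omega$ is odd. For $\alpha=0$ we use $\widetilde\omega(s)=1/s+O(s)$,
and the double pole at $s=0$ contributes
$\fS(1)(\frac12\log x+\gamma_0)+\fS'(1)$ to $T(0)$. In both cases the remaining
errors are $O(YX^{-\frac12+\epsilon})$.
\end{proof}

\section{Estimates for the Sharp Sum}\label{sec:sharp}

We first compare each smooth piece with its expected value.

\begin{proposition}\label{prop:piece}
For admissible $W$, we have
\[
  \Sigma(W)-\sum_{a,c\ge1}\mu(a,c)\int W(a,c,x)\,dx
  \ll X^\epsilon\min\big(AX^{\frac12},X^{\frac23}\big).
\]
\end{proposition}

\begin{proof}
Suppose first that $H>ACX^\epsilon$. Apply Poisson summation in $n$ to each of
the $O(1)$ classes modulo $4ac$ that support $K_{a,c}$. The zero frequencies give
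the expected value. For any $k\ge1$, integration by parts bounds the other
frequencies by $O_k((AC/H)^k)$. Their total over $a$ and $c$ is $O(1)$ once $k$
is large.

Now suppose that $H\le ACX^\epsilon$. By~\eqref{eq:tail}, the expected value is
$\ll X^\epsilon H/C\ll X^{\frac12+2\epsilon}$. The divisor bound and
Proposition~\ref{prop:pointwise} give
\[
  \Sigma(W)\ll X^{2\epsilon}\min\big(H,XH^{-\frac12}\big).
\]
This minimum is at most $X^{2/3}$, and it is also at most
$H\le4AX^{\frac12+\epsilon}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a smooth $\psi\ge0$ supported in $[\frac12,2]$ with
$\sum_{j\in\mathbb Z}\psi(t/2^j)=1$ for $t>0$. Consider the weights
\[
  \psi\Big(\frac aA\Big)\psi\Big(\frac cC\Big)
  \psi\Big(\frac{n-X/2}{H_1}\Big)\psi\Big(\frac{X-n}{H_2}\Big),
  \qquad A,C,H_1,H_2\in\{1,2,4,\dots\}.
\]
For $a,c\ge1$ their sum depends only on $n$. It lies in $[0,1]$, vanishes
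outside $(X/2,X)$, and equals $1$ on $[X/2+1,X-1]$. Insert these weights into
\[
  \Delta=S(X)-S(X/2)-\int_{X/2}^XM(x)\,dx,
\]
using~\eqref{eq:opened} for the sum. The two end intervals of length $1$ cost
$O(YX^\epsilon)$.

There are $O(\log^4X)$ nonzero pieces, and all have $A,C\le4\sqrt X$. In each
one, the product of the weight with $v(a,n)\,\omega(c/\sqrt{n-h})$ is
$YA^{-|\beta|}$ times an admissible function, with $H=\min(H_1,H_2)$. By
Proposition~\ref{prop:piece}, the piece contributes
\[
  \ll YX^\epsilon A^{-|\beta|}\big(AX^{\frac12}\big)^{|\beta|}
      \big(X^{\frac23}\big)^{1-|\beta|}
  =YX^{\frac23-\frac{|\beta|}6+\epsilon}=X^{\lambda(u)+\epsilon}.
\]
Hence $\Delta\ll X^{\lambda(u)+2\epsilon}$. Since
$YX^{1/2}\le X^{\lambda(u)}$, Proposition~\ref{prop:main-term} yields
\[
  S(X)-S(X/2)=\int_{X/2}^XM_0(x)\,dx+O\big(X^{\lambda(u)+2\epsilon}\big).
\]
Add these estimates for $X,X/2,X/4,\dots$, stopping below $4h$. As
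$\lambda(u)>0$, we obtain
$S(X)=\int_0^XM_0(x)\,dx+O(X^{\lambda(u)+2\epsilon})$. Evaluating the integral
with $\alpha=2w-1$ proves the theorem.
\end{proof}

\appendix

\section{Relating \texorpdfstring{$\fS(s)$}{the Singular Series} to Eisenstein Series}
\label{app}

The main terms in~\cite{KLW} are written using $\varphi_h(s)$, the coefficient of
$W_{-\frac12,s-\frac12}(4\pi hy)e(hx)$ in a sum
$\mathcal E(z,s)=E_\infty^{-1}(z,s)+E_0^{-1}(z,s)$ of weight $-1$ Eisenstein series
of level $4$. Here $z=x+iy$ and $W_{\cdot,\cdot}$ is the Whittaker function. The
purpose of $\mathcal E(z,\frac12+w)$ in \cite[Proposition~2.2]{KLW} is to match,
at every cusp, the term of exponent $\frac12+w$ in
$y^{1/2}\overline{\theta(z)^2}E(z,w)$, where $\theta(z)=\sum_ne(n^2z)$ and $E$ is
the Eisenstein series of level $1$. We normalize $E_0^{-1}$ by this requirement.

At the cusp $-d/c$, the leading term of $\theta(z)^2$ is
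$iG(-d,c)^2/(2c(cz+d))$, and the term of exponent $w$ in $E(z,w)$ is
$y^w|cz+d|^{-2w}$. So for $\Re s>1$,
\[
  \mathcal E(z,s)=y^s+\sum_{c\ge1}\sum_{(d,c)=1}
  \frac{G(d,c)^2}{2ic}\,\frac{(cz+d)\,y^s}{|cz+d|^{2s+1}}.
\]
The term $y^s$ and the terms with $4\mid c$ form $E_\infty^{-1}$. The terms with
$c$ odd form the usual Eisenstein series at $0$, multiplied by $2^{2s-1}$ and a
constant of modulus $1$. This factor is absent from the displayed definition of
$E_0^{-1}$ in~\cite{KLW}, but the matching at $0$ requires it.

Unfold the sum over $d$ and use the evaluation \cite[3.384.9]{GR}
\[
  \int_{\mathbb R}\frac{(x+iy)\,y^s}{|x+iy|^{2s+1}}\,e(-hx)\,dx
  =\frac{i\pi^sh^{s-1}}{\Gamma(s-\frac12)}W_{-\frac12,s-\frac12}(4\pi hy),
\]
in which $\Gamma$ is the gamma function. This gives, first for $\Re s>1$ and then
for $\Re s>\frac12$ by continuation,
\[
  \varphi_h(s)=\frac{\pi^sh^{s-1}}{2\,\Gamma(s-\frac12)}\,\fS(2s-1).
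\]
With $\zeta^*(s)=\pi^{-s/2}\Gamma(s/2)\zeta(s)$, it follows that
\[
  (4\pi)^{\frac12}\zeta^*(2w)\,\varphi_h(\tfrac12+w)\,h^{\frac12-w}=\pi Z(2w).
\]
This identity, at $w$ and at $1-w$, matches the main terms for $w\ne\frac12$.
For $w=\frac12$, the value $(\Gamma'/\Gamma)(\frac12)=-\gamma_0-\log4$ gives
\begin{align*}
  (4\pi)^{\frac12}\varphi_h(1)&=\pi\fS(1),\\
  (4\pi)^{\frac12}\varphi_h'(1)&=\pi\fS(1)\big(\gamma_0+\log(4\pi h)\big)+2\pi\fS'(1).
\end{align*}
The main term in Theorem~\ref{thm:main} is therefore
\[
  (4\pi)^{\frac12}X\Big(\varphi_h(1)\big(\log X+\gamma_0-\log(4\pi h)-1\big)
  +\varphi_h'(1)\Big),
\]
as in \cite[Theorem~1.1]{KLW}.

\end{document}
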